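# A short proof of the expected-loss representation of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koning (2026) proved that a notion of validity on an arbitrary measurable decision space satisfies law invariance, independent selection and stability of invalidity exactly when it is a bound on a nonnegative expected loss. His proof separates convex sets on finite simplices, glues the resulting scores, and decomposes general laws into two-point laws. We give a direct proof that needs none of these steps. The loss is defined by one formula and checked on all laws at once by one mixture identity. We prove the full theorem, including infinite losses and uniqueness. The same device proves Koning's characterizations of data-dependent-level testing and of e-values.

## 1. The theorem

We use the setting of [4]. Let $D$ be any measurable space. A *decision variable* is a $D$-valued random variable, and a *law* is a probability measure on $D$. Independent auxiliary randomization is always available, so every law is the law of a decision variable. We write $\delta_x$ for the point mass at $x$, and $\mu(f)=\int f\,d\mu$. Our conventions are $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$.

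A *notion of validity* declares each decision variable valid or invalid. A *mixture* of a jointly measurable family $(X_t)_{t\in T}$ is $X_I$, where the index $I$ is drawn independently. As in [4], we assume throughout that $\{t:X_t\text{ is valid}\}$ is measurable for every such family.

The axioms are E1, E3 and E6 of [4].

* **Law invariance.** Validity depends only on the law of the decision variable. We may therefore speak of valid laws.
* **Independent selection.** Mixtures of valid decision variables are valid. Mixtures of invalid decision variables are invalid.
* **Stability of invalidity.** Every invalid law $\mu$ has $q(\mu)<1$, where
$$q(\mu)=\sup\{p\in[0,1]:\ p\mu+(1-p)\nu\text{ is valid for some law }\nu\},\qquad \sup\emptyset=0.$$

**Theorem A** (Koning [4, Theorem 4]). *The three axioms hold if and only if there is a measurable $L:D\to[0,\infty]$ such that, for every decision variable $X$,*
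$$X\text{ is valid}\iff \mathbb E[L(X)]\le 1.$$
*If moreover $0<q(\mu_0)<1$ for some law $\mu_0$, there is exactly one such $L$ with $\inf L=0$.*

## 2. Previous work and what is new

Theorem A is the main technical result of [4]. The only previous proof I know is in Appendix E of that paper. It constructs $L$ in five stages.

1. It shows that the valid laws on each finite set of decisions form a closed convex set with convex complement.
2. It applies the separating hyperplane theorem on a suitable face of the simplex, settles the boundary, and proves that the resulting score is unique (Lemma 2 of [4]).
3. It uses this uniqueness to glue the scores from different finite sets.
4. It shows that the glued score is measurable and bounded below, and rescales it to be nonnegative.
5. It passes to arbitrary laws by decomposing them into two-point laws with a common expected loss (Lemma 3 of [4]).

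Related representations for monetary risk measures on the real line are due to Weber [5] and to Delbaen, Bellini, Bignozzi and Ziegel [3]. They use the order and topology of the line. The proof in [3], which follows Weber's construction, also relies on separation in finite simplices.

**What is new is the proof.** We choose an invalid measure $\beta$ and a valid measure $\gamma$ that exactly offset each other, and set
$$L(x)=\inf\{t\ge0:\ \delta_x+\beta+t\gamma\text{ is valid}\}.$$
Adding $\beta+\gamma$ to a law $\mu$ does not change its status. The one unit of $\gamma$ can then be shared among the decisions $x$. If $\mu(L)\le1$, almost every decision can be given enough. If $\mu(L)>1$, every decision can be given too little.

This argument uses no separation theorem, no reduction to finite support, no gluing and no two-point decomposition. The loss is nonnegative by definition. Uniqueness follows from an explicit formula in terms of $q$. The only outside results used are monotone convergence and Tonelli's theorem.

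Some ingredients are borrowed. Valuing an outcome by the threshold at which it is offset by reference outcomes goes back to von Neumann and Morgenstern [2], and is used in [3, 4, 5]. The infimum above has the form of a capital requirement in the sense of Artzner et al. [1]. The easy converse, the degenerate case, the measurability argument and the use of truncation are essentially as in [4].

## 3. Proof of Theorem A

### 3.1 The axioms for unnormalized measures

Assume the three axioms. All measures below are finite and nonnegative, and $|\rho|$ denotes total mass. Call a nonzero measure $\rho$ valid or invalid according to the status of $\rho/|\rho|$. In this language the axioms give three rules.

**(Sum)** *A sum of two valid measures is valid. A sum of two invalid measures is invalid.*

Indeed, the normalized sum is a mixture of the normalized summands.

**(Stab)** *If $\rho$ is invalid, there is $\varepsilon>0$ such that $\rho+\sigma$ is invalid whenever $|\sigma|\le\varepsilon$.*

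Indeed, it suffices that $|\rho|/(|\rho|+\varepsilon)>q(\rho/|\rho|)$.

**(Mix)** *Let $\kappa_x=\delta_x+\beta+h(x)\gamma$, where $\beta,\gamma$ are measures, possibly zero, and $h:D\to[0,\infty)$ is measurable. Then $\{x:\kappa_x\text{ is valid}\}$ is measurable. If $\mu\neq0$, $\mu(h)<\infty$, and $\mu$-almost all $\kappa_x$ have the same status, then $\int\kappa_x\,\mu(dx)$ has that status.*

To check this, take independent $Y\sim\beta/|\beta|$, $Z\sim\gamma/|\gamma|$ and $U$ uniform on $(0,1)$, omitting $Y$ or $Z$ if its measure is zero. Let $X_x$ equal $x$, $Y$ or $Z$ according as $U|\kappa_x|$ lies in $(0,1]$, in $(1,1+|\beta|]$, or above $1+|\beta|$. This family is jointly measurable and $X_x$ has law $\kappa_x/|\kappa_x|$, which gives the first claim. For the second, discard the exceptional null set, draw the index from the law proportional to $|\kappa_x|\,\mu(dx)$, and apply independent selection.

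### 3.2 The axioms imply the representation

**Degenerate case.** Suppose that adding a measure to an invalid measure never makes it valid. By (Mix), the set $N=\{x:\delta_x\text{ is invalid}\}$ is measurable, and every law $\mu$ with $\mu(N)=0$ is valid. If $\mu(N)>0$, then $\mu|_N$ is invalid by (Mix), and hence so is $\mu=\mu|_N+\mu|_{D\setminus N}$. So we can take $L=\infty$ on $N$ and $L=0$ elsewhere.

**Main case.** Otherwise there are an invalid $\beta$ and a measure $\gamma$ such that $\beta+\gamma$ is valid. Then $\gamma\ne0$, and $\gamma$ is valid by (Sum). By (Stab), there is $\varepsilon>0$ such that $\varepsilon\delta_x+\beta$ is invalid for all $x$. Dividing $\beta$ and $\gamma$ by $\varepsilon$, we may assume that
$$\delta_x+\beta\text{ is invalid for every }x\in D.$$

*Step 1: the loss.* For an invalid measure $\rho$, define its *price*
$$\tau(\rho)=\inf\{t\ge0:\rho+t\gamma\text{ is valid}\},\qquad\inf\emptyset=\infty.$$
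The set in braces is upward closed by (Sum). Its complement in $[0,\infty)$ contains $0$ and, by (Stab), has no largest element. Hence $\tau(\rho)>0$, and for $0\le t<\infty$,
$$\rho+t\gamma\text{ is valid}\iff t\ge\tau(\rho).\tag{1}$$
We have $0<\tau(\beta)\le1$. Replacing $\gamma$ by $\tau(\beta)\gamma$, and rescaling prices accordingly, we may assume that $\tau(\beta)=1$. Define
$$L(x)=\tau(\delta_x+\beta)\in(0,\infty].$$
By (1), $\{L\le t\}=\{x:\delta_x+\beta+t\gamma\text{ is valid}\}$, so $L$ is measurable by (Mix).

*Step 2: every law $\mu$ has the same status as $\mu+\beta+\gamma$.* If $\mu$ is valid, then $\mu+(\beta+\gamma)$ is a sum of two valid measures. If $\mu$ is invalid, then for small $s\in(0,1)$,
$$\mu+\beta+\gamma=(\mu+s\gamma)+\bigl(\beta+(1-s)\gamma\bigr)$$
is a sum of two invalid measures, the first by (Stab) and the second because $\tau(\beta)=1$. In both cases (Sum) applies.

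*Step 3: $\mu+\beta+\gamma$ is valid if and only if $\mu(L)\le1$.* For every measurable $h:D\to[0,\infty)$ with $\mu(h)=1$,
$$\mu+\beta+\gamma=\int\bigl(\delta_x+\beta+h(x)\gamma\bigr)\,\mu(dx).\tag{2}$$
By (1), the integrand is valid exactly when $h(x)\ge L(x)$.

* If $\mu(L)\le1$, take $h=L/\mu(L)$, redefined as $0$ on the $\mu$-null set $\{L=\infty\}$. Then $h\ge L$ almost everywhere, so the measure (2) is valid by (Mix).
* If $\mu(L)>1$, monotone convergence gives a finite $k$ with $\mu(L\wedge k)>1$. Take $h=(L\wedge k)/\mu(L\wedge k)$. Since $L>0$, we have $h<L$ everywhere, so the measure (2) is invalid by (Mix).

By Steps 2 and 3, a law $\mu$ is valid if and only if $\mu(L)\le1$.

### 3.3 The converse

Suppose that $L:D\to[0,\infty]$ represents validity. Law invariance is immediate. By Tonelli's theorem, $t\mapsto\mathbb E[L(X_t)]$ is measurable, and its average under the law of $I$ is $\mathbb E[L(X_I)]$. Averaging preserves both "$\le1$" and "$>1$", which gives independent selection. Finally, if $p\mu+(1-p)\nu$ is valid, then $p\,\mu(L)\le1$. Thus every invalid $\mu$ satisfies
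$$q(\mu)\le 1/\mu(L)<1.\tag{3}$$

### 3.4 Normalization and uniqueness

Let $L$ represent validity, and suppose that $0<q(\mu_0)<1$. Valid laws have $q=1$, so $\mu_0$ is invalid and $\mu_0(L)>1$. Some valid mixture gives $\mu_0$ positive weight, which forces $m:=\inf L<1$. Then $(L-m)/(1-m)$ represents validity and has infimum $0$.

Now let $L$ be any representing loss with infimum $0$, and let $\mu$ be an invalid law. For $0\le p<1/\mu(L)$, choose $x$ with $L(x)\le1-p\,\mu(L)$. Then $p\mu+(1-p)\delta_x$ is valid. Together with (3), this shows that
$$\mu(L)=1/q(\mu)\qquad\text{for every invalid law }\mu.\tag{4}$$
Fix $r\in(q(\mu_0),1)$. By the definition of $q$, the law $r\mu_0+(1-r)\delta_x$ is invalid for every $x$. Applying (4) to this law and to $\mu_0$ gives
$$L(x)=\frac1{1-r}\left(\frac1{q\bigl(r\mu_0+(1-r)\delta_x\bigr)}-\frac r{q(\mu_0)}\right).$$
The right side depends only on the notion of validity, so $L$ is unique. This completes the proof of Theorem A. ∎

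## 4. Tests with data-dependent levels, and e-values

Theorems 1 and 2 of [4] assume agreement with classical testing in place of stability. That assumption supplies the prices directly, so only the sharing argument of Step 3 is needed. This avoids the continuity and intermediate-value argument in Lemma 1 of [4].

The decisions are now $n$ (do not reject) and $r_a$ (reject at level $a$) for $a\in(0,1)$, with the natural Borel structure. Put $\ell(n)=0$ and $\ell(r_a)=1/a$. A *test family* is a jointly measurable family $\phi$ with $\phi(a)\in\{n,r_a\}$. Validity is a property of pairs $(\phi,A)$, where $A$ is a random level. The axioms are as follows.

* **T1.** Validity depends only on the law of $\phi(A)$.
* **T2.** For a constant level $a$, the pair $(\phi,a)$ is valid if and only if $P(\phi(a)=r_a)\le a$.
* **T3.** If $A$ is independent of $\phi$, and the pairs $(\phi,a)$ have the same status for almost every $a$ under the law of $A$, then $(\phi,A)$ has that status.

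**Theorem B** (Koning [4, Theorem 1]). *The unique notion of validity satisfying T1–T3 is*
$$\mathbb E\left[\frac{P(\phi(A)=r_A\mid A)}{A}\right]\le1 .$$

*Proof.* Put $X=\phi(A)$. By the tower property, the criterion is $\mathbb E[\ell(X)]\le1$. It clearly satisfies T1 and T2, and it satisfies T3 by Tonelli's theorem.

Conversely, assume T1–T3. Set
$$\lambda(B)=P(X\in\{r_a:a\in B\}),\qquad c=P(X=n)=1-|\lambda|,\qquad f(a)=\frac1a-1>0.$$
The criterion then reads $\lambda(f)\le c$. If $\lambda=0$, it holds, and $(\phi,A)$ is valid by T1 and T2. So let $\lambda\ne0$.

If $\lambda(f)\le c$, put $g=f$. Otherwise put $g=f\wedge k$, with $k$ so large that $\lambda(g)>c$. The function $h=cg/\lambda(g)$ has $\lambda(h)=c$. It satisfies $h\ge f$ everywhere in the first case and $h<f$ everywhere in the second. The law of $X$ is
$$\int\bigl(\delta_{r_a}+h(a)\delta_n\bigr)\,\lambda(da).$$
Draw $A'$ from the probability measure $(1+h)\,d\lambda$. Using an independent uniform $U$, let $\phi'(a)$ reject when $U\le1/(1+h(a))$. Then $\phi'(A')$ has the displayed law. By T2, $(\phi',a)$ is valid exactly when $h(a)\ge f(a)$. By T3 and T1, $(\phi,A)$ is valid in the first case and invalid in the second. ∎

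This construction uses only the law of $X$, so it applies to any random variable with values in $\{n\}\cup\{r_a:0<a<1\}$. It therefore also proves the characterization of e-values in [4, Theorem 2]: under law invariance, independent selection and agreement with classical testing, $X$ is valid if and only if $\mathbb E[\ell(X)]\le1$.
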